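\documentclass[english,showpacs]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\begin{document}

\title{Locality of Turbulent Energy Transfer in Scale and in Angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A triad of wavevectors can degenerate by having one short side, or by becoming flat. The known locality theorems for turbulence control the first case. We control both, without closure, under Kolmogorov's bound on the absolute third-order structure function. In incompressible flow, triads with side ratio below $\rho$ that are collinear to within an angle $\theta$ carry a flux of at most order $\theta\rho^{2/3}\log(e/\rho)$, and this bound is optimal. A companion estimate in real space gives a directional form of Onsager's theorem. For potential Burgers flow we compute the transfer exactly, in every dimension and with no scaling hypothesis. It is carried by collinear triads alone. In the inertial range it is forward, is largest between neighbouring shells, and decreases strictly with their separation.
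\end{abstract}

\pacs{47.27.Ak, 47.27.Gs}
\maketitle

\section{Introduction}

When a field equation has a quadratic nonlinearity, its Fourier modes interact in threes. For a fluid,
\begin{equation}
\partial_t\bu+(\bu\cdot\nabla)\bu=-\nabla P+\nu\nabla^2\bu ,\label{eq:NS}
\end{equation}
energy is exchanged within triads $\bk+\bp+\bq=0$. At infinite sound speed the pressure $P$ enforces $\nabla\cdot\bu=0$. At zero sound speed it drops out, and Eq.~(\ref{eq:NS}) becomes Burgers equation. We ask which triangles carry the cascade in each limit.

Verma \cite{Verma}, building on Verma et al.\ \cite{Ayyer}, compared the two limits by first-order field theory with a prescribed spectrum. He found that elongated triads are individually strong in incompressible flow, and that the shell-to-shell transfer in 3D is nevertheless largest for neighbouring shells and falls off with their separation. For Burgers equation he treated the flux in one dimension.

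A triangle can degenerate in two ways. One side may become much shorter than the others, or the three sides may become parallel. The triad $(\bk,\bk,-2\bk)$ is degenerate in the second sense, although it is local in scale. The rigorous locality bounds recalled below use only the sizes of the three wavenumbers, so they would allow the whole flux to pass through triads arbitrarily close to this one.

Theorem~\ref{th:main} excludes this for incompressible flow, with the optimal joint rate for the two degenerations. Theorem~\ref{th:dir} is its counterpart in real space. Theorem~\ref{th:burg} shows that Burgers turbulence uses just the triads that incompressibility forbids, and gives its shell-to-shell transfer in closed form. We begin with the incompressible equation.

\section{Triads in incompressible Navier-Stokes}

Let $\bu$ be a real divergence-free field in a periodic box of dimension $d\ge2$. The bracket $\langle\cdot\rangle$ averages over the box, and optionally over time or an ensemble. The latter average is understood in all Fourier sums. We write $\|f\|_r=\langle|f|^r\rangle^{1/r}$, $k=|\bk|$ and $\delta_\br\bu=\bu(\cdot+\br)-\bu$, and assume $\|\bu\|_3<\infty$.

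Following Dar et al.\ \cite{Dar}, the rate of energy transfer from mode $\bp$ to mode $\bk$, mediated by $\bq$, is
\begin{equation}
S(\bk|\bp|\bq)=\mathrm{Im}\big[(\bp\cdot\hat\bu(\bq))\,(\hat\bu(\bk)\cdot\hat\bu(\bp))\big],\qquad \bk+\bp+\bq=0 .\label{eq:S}
\end{equation}
Its sum over $\bp$ is the nonlinear contribution to $\partial_t|\hat\bu(\bk)|^2/2$. Incompressibility gives $S(\bk|\bp|\bq)=-S(\bp|\bk|\bq)$, and $S=0$ if one of the wavevectors vanishes. Unlabelled sums run over triads of nonzero wavevectors.

Our scaling hypothesis is
\begin{equation}
\langle|\delta_\br\bu|^3\rangle\le A\,r\quad\text{for all }\br .\label{eq:H}
\end{equation}
In Kolmogorov's theory $A$ is comparable to the dissipation rate. From hypotheses of this kind Eyink \cite{Eyink} and Cheskidov et al.\ \cite{CCFS} proved that distant scales contribute at most the $2/3$ power of the scale ratio. Eyink and Aluie \cite{EA} extended this to transfers between bands and, with further assumptions, to sharp filters. Kraichnan's closures \cite{Kr71} predict the power $4/3$.

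Let $\omega_1,\omega_2,\omega_3$ be the unit vectors along $\bk,\bp,\bq$. We describe the shape of a triad by two symmetric functions with values in $[0,1]$:
\[
R=\big[(k^2+p^2+q^2)(k^{-2}+p^{-2}+q^{-2})\big]^{-1/2},\qquad
\Theta^2=\frac13\sum_{i<j}|\omega_i\wedge\omega_j|^2 .
\]
The ratio of the shortest to the longest side lies between $R$ and $3R$. The number $\Theta$ is the root mean square sine of the three angles, and vanishes just for collinear triads. We fix a smooth nonincreasing function $\varphi$ with $\varphi=1$ on $[0,1]$ and $\varphi=0$ on $[2,\infty)$. In this section and the next, the constants $c,C>0$ depend only on $d$, $\varphi$ and the stated exponents.

It is classical that the coupling of a single triad vanishes as the triad flattens; see Waleffe \cite{Waleffe}. This does not by itself bound a sum of triads, since Eq.~(\ref{eq:H}) gives no uniform control of $\sum|S|$. The following lemma shows that the gain survives summation. Its tools, angular sectors and interpolation between $L^2$ and $L^\infty$, are standard in harmonic analysis \cite{harm}.

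\begin{lemma}\label{lem}
Let $\mathbf f,\mathbf g,\bh$ have Fourier supports in the shells $[\kappa_i/2,2\kappa_i]$, $i=1,2,3$, and let $\nabla\cdot\bh=0$. Let $F(\bk,\bp,\bq)$ be smooth on the product of the shells $[\kappa_i/4,4\kappa_i]$. Suppose that its derivatives of orders $0,\dots,3d+1$ in the variables $(\bk/\kappa_1,\bp/\kappa_2,\bq/\kappa_3)$ are bounded by $1$. Then, for $0<\theta\le1$,
\[
\Big|\sum F\,\varphi(\Theta/\theta)\,(\bp\cdot\hat\bh(\bq))(\hat{\mathbf f}(\bk)\cdot\hat{\mathbf g}(\bp))\Big|
\le C\,\theta\min(\kappa_1,\kappa_2)\,\|\mathbf f\|_3\|\mathbf g\|_3\|\bh\|_3 .
\]
\end{lemma}

\begin{proof}
Since $\bp\cdot\hat\bh(\bq)=-\bk\cdot\hat\bh(\bq)$, we may assume $\kappa_2\le\kappa_1$. We also have
\[
\bp\cdot\hat\bh(\bq)=p\,[\omega_2-(\omega_2\cdot\omega_3)\omega_3]\cdot\hat\bh(\bq).
\]
Taking components, the sum is $\theta\kappa_2$ times a finite sum of scalar forms $\Lambda_B=\sum B\,\hat f(\bk)\hat g(\bp)\hat h(\bq)$, with
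\[
B=\chi\,F\,\frac{p}{\kappa_2}\,\varphi(\Theta/\theta)\,\frac{[\omega_2-(\omega_2\cdot\omega_3)\omega_3]_j}{\theta}.
\]
Here $\chi$ is a smooth cutoff equal to one on the smaller shells and supported in the larger ones. We regard $B$ as a function on $\mathbb R^{3d}$.

Suppose that, after an invertible linear change of variables, a symbol has bounded support and $3d+1$ bounded derivatives. It is then the Fourier transform of a kernel $\mathcal K$ with $\int|\mathcal K|\le C$, because this integral is invariant under such changes. Its form equals
\[
\int\mathcal K(\bx_1,\bx_2,\bx_3)\,\langle f(\cdot+\bx_1)\,g(\cdot+\bx_2)\,h(\cdot+\bx_3)\rangle ,
\]
which is at most $C\|f\|_3\|g\|_3\|h\|_3$ in modulus. This settles the case where $\theta$ exceeds a small constant.

For smaller $\theta$, take a maximal $\theta$-separated set of unit vectors $\be$. Choose a partition of unity $\chi_\be$ on caps of radius $2\theta$, with $l$th derivatives $O(\theta^{-l})$. On the support of $B_\be=B\chi_\be(\omega_1)$, each $\omega_i$ is within $C\theta$ of $\be$ or $-\be$. Write the $i$th wavevector as
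\[
\kappa_i(y_i\be+\theta\mathbf z_i),\qquad \mathbf z_i\perp\be .
\]
Then $1/8\le|y_i|\le4$ and $|\mathbf z_i|\le C$. Moreover $\omega_i=\pm\be+\theta\,\Omega_i(y_i,\mathbf z_i)$, where $\Omega_i$ and its derivatives are bounded uniformly in $\theta$. Both $\omega_i\wedge\omega_j/\theta$ and $[\omega_2-(\omega_2\cdot\omega_3)\omega_3]/\theta$ are polynomials in $\theta$ and the $\Omega_i$, since the terms of order $1/\theta$ cancel. Hence $B_\be$ has bounded support and bounded derivatives in these variables.

Let $P^i_\be$ be the Fourier multiplier given by a fixed bump function of $(y_i,\mathbf z_i)$, equal to one on the above region and vanishing near $y_i=0$. Inserting these multipliers does not change $\Lambda_{B_\be}$, so
\begin{equation}
|\Lambda_B|\le C\sum_\be\|P^1_\be f\|_3\,\|P^2_\be g\|_3\,\|P^3_\be h\|_3 .\label{eq:sectors}
\end{equation}
For fixed $i$ their supports lie in double cones of aperture $C\theta$, which overlap boundedly. Thus $\sum_\be\|P^i_\be f\|_2^2\le C\|f\|_2^2$. Their kernels are uniformly bounded in $L^1$, so $\sup_\be\|P^i_\be f\|_\infty\le C\|f\|_\infty$. The Riesz-Thorin theorem gives $\sum_\be\|P^i_\be f\|_3^3\le C\|f\|_3^3$. H\"older's inequality in Eq.~(\ref{eq:sectors}) finishes the proof.
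\end{proof}

\section{Shell-to-shell transfers and energy flux}

Define smooth octave shells by $\psi_n(k)=\varphi(k/2^n)-\varphi(k/2^{n-1})$. We restrict the shell-to-shell transfer, and the flux across wavenumber $K$, to degenerate triads:
\begin{align*}
T^\theta_{nm}&=\sum\psi_n(k)\,\psi_m(p)\,\varphi(\Theta/\theta)\,S(\bk|\bp|\bq),\\
\Pi^{\rho,\theta}(K)&=-\sum\varphi(k/K)\,\varphi(R/\rho)\,\varphi(\Theta/\theta)\,S(\bk|\bp|\bq).
\end{align*}
The sums converge absolutely, because $k$ is bounded and $|S|\le k|\hat\bu(\bk)||\hat\bu(\bp)||\hat\bu(\bq)|$. For $\rho=\theta=1$ they are the full transfer $T_{nm}$ and the full flux $\Pi(K)$.

\begin{theorem}\label{th:main}
Let $0<\rho,\theta\le1$. Every divergence-free field satisfying Eq.~(\ref{eq:H}) obeys, for all $n,m$ and $K$,
\begin{align}
|T^\theta_{nm}|&\le CA\,\theta\,2^{-2|n-m|/3},\label{eq:T}\\
|\Pi^{\rho,\theta}(K)|&\le CA\,\theta\,\rho^{2/3}\log(e/\rho).\label{eq:Pi}
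\end{align}
Conversely, given $A,\rho,\theta$ and any sufficiently large $K$, there is a smooth divergence-free field satisfying Eq.~(\ref{eq:H}) for which $\Pi(K)=\Pi^{\rho,\theta}(K)\ge cA\theta\rho^{2/3}\log(e/\rho)$.
\end{theorem}

\begin{proof}
\emph{Upper bounds.} Since $S$ is antisymmetric and $R,\Theta$ are symmetric, we may replace the radial weights by
\[
W(k,p)=\tfrac12[\psi_n(k)\psi_m(p)-\psi_n(p)\psi_m(k)]
\quad\text{or}\quad
W(k,p)=\tfrac12[\varphi(p/K)-\varphi(k/K)].
\]
In both cases $W(k,k)=0$. Let $\bu_j$ have Fourier coefficients $\psi_j\hat\bu$. The kernel of $\psi_j$ has zero integral, so Eq.~(\ref{eq:H}) gives $\|\bu_j\|_3\le C(A/2^j)^{1/3}$.

Expand the three velocities in $S$ into these pieces. Consider a block in which $\bk,\bp,\bq$ have dyadic sizes $\kappa_1,\kappa_2,\kappa_3$. Call the smallest size $\lambda$ and the largest $M$. The block vanishes unless the middle size is at least $M/8$. The functions $W$ and $\varphi(R/\rho)$ have uniformly bounded derivatives in the scaled variables of Lemma~\ref{lem}. For the latter, this holds because the derivatives of $\log R$ are bounded.

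If $\min(\kappa_1,\kappa_2)\le64\lambda$, the lemma bounds the block by $C\theta\lambda$ times the three norms. Otherwise $\kappa_3=\lambda$, and $\kappa_1,\kappa_2$ are comparable to $M$. We then use $W(k,|\bk+\bq|)$, which equals $W(k,p)$ on triads. It has bounded derivatives in $(\bk/M,\bq/M)$ and vanishes at $\bq=0$. It is therefore $O(\lambda/M)$, together with its derivatives in $(\bk/\kappa_1,\bq/\lambda)$, and the lemma again gives the factor $C\theta\lambda$. In either case
\begin{equation}
|\text{block}|\le C\theta\lambda\,(A/\lambda)^{1/3}(A/M)^{2/3}=CA\theta\,(\lambda/M)^{2/3}.\label{eq:block}
\end{equation}

In $T^\theta_{nm}$ the sizes $\kappa_1,\kappa_2$ are comparable to $2^n,2^m$ in some order. If $|n-m|\ge6$, only boundedly many blocks occur, and $\lambda/M\le C2^{-|n-m|}$ in each. If $|n-m|<6$, the sum over $\kappa_3\le C2^n$ is geometric. This proves Eq.~(\ref{eq:T}).

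A block contributes to $\Pi^{\rho,\theta}$ only if $\lambda\le4K$, $M\ge K/2$ and $\lambda/M\le24\rho$. At most $C(1+j)$ such blocks have $M/\lambda=2^j$. Summing $(1+j)2^{-2j/3}$ over $j\ge0$ with $2^{-j}\le24\rho$ proves Eq.~(\ref{eq:Pi}).

\emph{Optimality.} We work in a coordinate plane of a box of side $2\pi$. Let $\theta'$ be a power of two in $(\theta/2,\theta]$, and let $J=4+\lceil\log_2(1/\rho)\rceil$. There are at least $J/5$ powers of four $\lambda$ in $[2^{1-J}K,K/2]$. For each of them put $M=2^J\lambda$ and
\[
\bq_\lambda=(\lambda,\theta'\lambda),\qquad\bk_\lambda=(M,0),\qquad\bp_\lambda=-\bk_\lambda-\bq_\lambda .
\]
These are lattice vectors when $K$ is large. On them and their negatives set
\[
\hat\bu(\xi)=i\xi^\perp z_\xi,\qquad z_{-\xi}=z_\xi=\pm cA^{1/3}|\xi|^{-4/3},
\]
and set all other modes to zero. Each octave holds boundedly many modes. Hence $|\delta_\br\bu|\le\sum_\xi|\hat\bu(\xi)|\min(2,|\xi|r)\le(Ar)^{1/3}$ for small $c$.

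Three signed powers of four never sum to zero. Inspection of the second components, and of the first when all second components vanish, shows that the only triads are $\pm(\bk_\lambda,\bp_\lambda,\bq_\lambda)$ and their permutations. Each has $R\le\rho$, $\Theta\le\theta$, $q\le K$ and $k,p\ge2K$. By Eq.~(\ref{eq:S}), each $\lambda$ contributes
\[
-2[S(\bq|\bk|\bp)+S(\bq|\bp|\bk)]=2(\bk\cdot\bp^\perp)(p^2-k^2)\,z_\bk z_\bp z_\bq
\]
to both fluxes. Here $|\bk\cdot\bp^\perp|=\theta'\lambda M$ and $p^2-k^2\ge2\lambda M$. With the right sign of $z_\bq$, the contribution is at least $cA\theta2^{-2J/3}$. Summing over $\lambda$ completes the proof.
\end{proof}

The theorem and its proof have the following consequences.
\begin{enumerate}
\item The case $\theta=1$ is the known scale locality \cite{Eyink,CCFS,EA}. There the transfer is controlled by the shortest side $\lambda$ of the triangle. Equation~(\ref{eq:block}) replaces this by $\theta\lambda$, which is the size of its smallest altitude.
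\item The triads selected by $[1-\varphi(R/\rho)][1-\varphi(\Theta/\theta)]$ carry $\Pi-\Pi^{\rho,1}-\Pi^{1,\theta}+\Pi^{\rho,\theta}$. This differs from $\Pi$ by at most $CA[\theta+\rho^{2/3}\log(e/\rho)]$. So, to any prescribed accuracy, a flux $\epsilon\ne0$ is carried by a compact set of nondegenerate shapes. The set depends on $A/|\epsilon|$, but not otherwise on $K$ or $\nu$.
\item Intermittency does not affect the angular factor. If $\|\delta_\br\bu\|_3\le ar^\alpha$ with $0<\alpha<1$, the right side of Eq.~(\ref{eq:block}) becomes $C\theta a^3\lambda^{1-\alpha}M^{-2\alpha}$.
\item The proof of Lemma~\ref{lem} also works with the norms $L^2,L^2,L^\infty$. Hence, if $|\delta_\br\bu|^3\le Ar$ pointwise, Eq.~(\ref{eq:T}) holds for sharp spherical octave shells with $|n-m|\ge2$.
\item Isotropy cannot improve Eq.~(\ref{eq:Pi}). A random translation and rotation makes the example homogeneous and isotropic without changing its flux.
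\end{enumerate}

The same effect is visible in real space, where a field that varies mainly in one direction carries little flux. Constantin, E and Titi \cite{CET} proved that $\|\delta_\br\bu\|_3\le ar^\alpha$ bounds the flux by $Ca^3K^{1-3\alpha}$. We can replace two of the three factors by increments transverse to any chosen direction. Anisotropic criteria are known for separate velocity components \cite{WWY}, for the hydrostatic equations \cite{BMT}, and for flows with horizontal viscosity \cite{Liang}.

\begin{theorem}\label{th:dir}
Let $\be$ be a unit vector, $0\le\alpha\le1$ and $0<\beta<1/2$. Suppose that $\nabla\cdot\bu=0$, that $\|\delta_\br\bu\|_3\le ar^\alpha$ for all $\br$, and that $\|\delta_\bh\bu\|_3\le bh^\beta$ for all $\bh\perp\be$. Then
\begin{equation}
|\Pi(K)|\le C\,a\,b^2K^{1-\alpha-2\beta}.\label{eq:dir}
\end{equation}
A weak Euler solution with these bounds in $L^3$ of space and time conserves energy if $\alpha+2\beta>1$. It also does so if $\alpha+2\beta=1$ and $\|\delta_\bh\bu\|_3=o(h^\beta)$ as $h\to0$ with $\bh\perp\be$.
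\end{theorem}

\begin{proof}
Let $G_K$ be the kernel of $\varphi(k/K)$. The identity of Duchon and Robert \cite{DR} reads
\[
\Pi(K)=\frac14\int\nabla G_K(\br)\cdot\mathbf Y(\br)\,d\br,\qquad\mathbf Y(\br)=\langle\delta_\br\bu\,|\delta_\br\bu|^2\rangle .
\]
We split vectors into parts parallel and perpendicular to $\be$. For $Q=2^n$, let $\Delta_Q$ be the multiplier $\psi_n(|\bk_\perp|)$. It acts by transverse convolution with a kernel of zero integral, so $\|\Delta_Q\bu\|_3\le CbQ^{-\beta}$ and $\|\nabla_\perp\Delta_Q\bu\|_3\le CbQ^{1-\beta}$. Incompressibility gives
\[
\delta_\br u_\parallel=\nabla_\perp\cdot\int_0^1(\br_\perp u_\parallel-r_\parallel\bu_\perp)(\bx+s\br)\,ds .
\]
Let $f$ be $\delta_\br u_\parallel$, or a component of a translate of $\delta_{\br_\perp}\bu$. In both cases $f$ has no modes with $\bk_\perp=0$, and $\|\Delta_Qf\|_3\le CbQ^{-\beta}\min(1,Qr)$.

Let $g$ be a product of two velocity increments over distances at most $r$. Then $\|\delta_\bh g\|_{3/2}\le4ab\,r^\alpha h^\beta$ for $\bh\perp\be$, so $\|\Delta_Qg\|_{3/2}\le Cab\,r^\alpha Q^{-\beta}$. Only comparable transverse wavenumbers are paired in $\langle fg\rangle$. Therefore
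\begin{equation}
|\langle fg\rangle|\le Cab^2r^\alpha\sum_QQ^{-2\beta}\min(1,Qr)\le Cab^2r^{\alpha+2\beta}.\label{eq:fg}
\end{equation}
Both $Y_\parallel(\br)$ and $\mathbf Y_\perp(\br)-\mathbf Y_\perp(r_\parallel\be)$ are finite sums of such averages. The remaining term $\nabla_\perp G_K\cdot\mathbf Y_\perp(r_\parallel\be)$ integrates to zero over $\br_\perp$. This proves Eq.~(\ref{eq:dir}).

Under the last hypothesis $\|\Delta_Q\bu\|_3=o(Q^{-\beta})$ as $Q\to\infty$. Then Eq.~(\ref{eq:fg}) improves to $o(r)$, and $\Pi(K)\to0$ by dominated convergence. Finally, for an Euler solution the decrease of $\frac12\sum_\bk\varphi(k/K)|\hat\bu(\bk)|^2$ over a time interval is the time integral of the flux. Letting $K\to\infty$ shows that the energy is the same at almost all times.
\end{proof}

For example, transverse regularity $1/2$ suffices for energy conservation, however small $\alpha>0$ may be. For $\alpha=\beta=1/3$, the vanishing condition of Cheskidov et al.\ \cite{CCFS} is needed in only $d-1$ directions.

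In summary, an incompressible cascade obeying Eq.~(\ref{eq:H}) avoids both elongated and flat triads.

\section{Zero sound speed: Burgers equation}

We now drop the pressure in Eq.~(\ref{eq:NS}) and take potential flow $\bu^\nu=\nabla\Psi^\nu$ in a periodic box of volume $V$ and dimension $d\ge1$. The initial potential $\Psi_0$ is any continuous periodic function. Averages are over space at a fixed time $t>0$, and constants may depend on $t$ and the box. We keep the definition (\ref{eq:S}). It is no longer antisymmetric, but its sum over $\bp$ is still the nonlinear energy input to mode $\bk$.

In one dimension, Saffman \cite{Saffman} obtained the spectrum from the shock profile, Kraichnan \cite{Kr68} discussed the transfer due to shocks and its locality, and Girimaji and Zhou \cite{GZ} measured the spectral interactions numerically. For a single planar shock, the formulas below are elementary Fourier transforms in that tradition. Our contribution is to prove them for arbitrary solutions in every dimension, where sharp order-of-magnitude estimates of the small scales are due to Boritchev \cite{Bor}.

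The inviscid limit $\bu$ has bounded variation. Let $\Gamma$ be its set of jumps, $d\mathcal H$ the $(d-1)$-dimensional area, $\be$ the unit normal, and $-\mu\be$ the jump, with $\mu>0$. For $\eta\ge0$ and real $k$ put
\[
\gamma=\frac{2\pi\eta}{\mu},\qquad\sigma(k)=\frac{\mu}{\pi}\,\frac{\gamma}{\sinh\gamma k}.
\]
Formulas at $\eta=0$ are read as limits, so that $\sigma=\mu/(\pi k)$ there.

\begin{theorem}\label{th:burg}
For all but countably many $t>0$, the following limits hold as $\nu\to0$ and $K\to\infty$ with $\nu K\to\eta\in[0,\infty)$.

(a) For every real smooth $B$ with compact support in $(\mathbb R^d\setminus\{0\})^3$,
\begin{equation}
\sum B\Big(\frac\bk K,\frac\bp K,\frac\bq K\Big)S\to-\frac{\pi}{4V}\int_\Gamma d\mathcal H\iint_{\mathbb R^2}B(k\be,p\be,q\be)\,p\,\sigma(k)\sigma(p)\sigma(q)\,dk\,dp,\label{eq:triad}
\end{equation}
where $q=-k-p$ on the right.

(b) For disjoint bounded intervals $I_1,I_2\subset(0,\infty)$ at positive distance from zero,
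\begin{equation}
\sum_{k\in KI_1,\ p\in KI_2}S\to\frac1V\int_\Gamma d\mathcal H\int_{I_1}dk\int_{I_2}dp\ \frac{\mu^3}{\pi^2}\,\frac{\gamma^3p\coth\gamma p}{\sinh^2\gamma k-\sinh^2\gamma p}.\label{eq:kernel}
\end{equation}
\end{theorem}

The case $\eta=0$ covers the whole inertial range, and $\eta>0$ covers the dissipation range. The shells in (b) are sharp and may touch. No smoothness of $\Gamma$ is assumed.

\begin{proof}
\emph{Step 1: bounds and exceptional times.} The Hopf-Cole formula gives
\[
\bu^\nu=-2\nu\nabla\log Z,\qquad Z=\int e^{-\mathcal A/2\nu}d\by,\qquad\mathcal A=\Psi_0(\by)+\frac{|\bx-\by|^2}{2t}.
\]
Thus $\bu^\nu$ is the mean of $\xi=(\bx-\by)/t$ under the weight $e^{-\mathcal A/2\nu}/Z$, and
\[
\nabla\bu^\nu=\frac{\mathrm{Id}}t-\frac{\mathrm{Cov}(\xi)}{2\nu}\le\frac{\mathrm{Id}}t .
\]
With periodicity this gives $|\bu^\nu|\le C$. The function $D_\nu=d/t-\nabla\cdot\bu^\nu$ is nonnegative. By the divergence theorem, its integral over a ball of radius $r\le1$ is at most $Cr^{d-1}$.

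As $\nu\to0$, the potential tends to $\Psi=\min_\by\mathcal A$, and $D_\nu$ tends weakly to the measure $D=d/t-\nabla\cdot\bu$. This measure obeys the same bound on balls, so it vanishes on sets of zero area. On $\Gamma$ it equals $\mu\,d\mathcal H$, by the formula for the jump part of the derivative of a function of bounded variation \cite{AFP}.

The function $\Psi$ is locally semiconcave in $(\bx,t)$, and each minimizer $\by$ supplies a supergradient $(\xi,-|\xi|^2/2)$. Three distinct points of this paraboloid are never collinear. So the superdifferential has dimension at least two wherever there are three minimizers. Alberti, Ambrosio and Cannarsa \cite{AAC} proved that, for a semiconcave function of $N$ variables, the set where this dimension is at least $j$ is countably $(N-j)$-rectifiable. Here $N-j=d-1$, so the set has $\sigma$-finite area, and only countably many of its time slices have positive area.

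We exclude those times. Then $D$-almost every point has either one minimizer, and is a continuity point of $\bu$, or two minimizers, and lies in $\Gamma$.

\emph{Step 2: reduction to planar shocks.} At a point with two minimizers, let $\xi_\pm$ be their velocities, with $\xi_+-\xi_-=-\mu\be$. For $0<w<1$ define
\[
\mathbf U_w(\mathbf z)=\xi_--\frac{\mu\,w\,\be}{w+(1-w)\exp(-\mu\,\be\cdot\mathbf z/2\eta)} .
\]
Let $\mathcal F$ be a bounded functional of fields on $\mathbb R^d$ with modulus at most $C$. Suppose that it is continuous under local $L^1$ convergence and vanishes on constants. Writing $\mathcal F_\nu(\bx)=\mathcal F[\bu^\nu(\bx+\cdot/K)]$, we claim that
\begin{equation}
\int D_\nu\,\mathcal F_\nu\,d\bx\to\int_\Gamma d\mathcal H\ \mu\int_0^1\mathcal F[\mathbf U_w]\,dw .\label{eq:claim}
\end{equation}
Any subsequence has a further subsequence along which $D_\nu\mathcal F_\nu\,d\bx$ tends weakly to $fD$, with $f$ bounded. It suffices to identify $f$ at its Lebesgue points $\bx_0$ with respect to $D$. Below, $o(1)$ refers to the limit of the theorem followed by $r\to0$, uniformly for $|\bx-\bx_0|<2r$.

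If $\bx_0$ has one minimizer, Laplace's principle gives $\bu^\nu=\bu(\bx_0)+o(1)$. Hence $\mathcal F_\nu=o(1)$ near $\bx_0$, and $f(\bx_0)=0$.

If $\bx_0$ has two minimizers, cut $\by$-space along the hyperplane midway between them, and split $Z=Z_++Z_-$ accordingly. Put $\bv_\pm=-2\nu\nabla\log Z_\pm$ and $w=Z_+/Z$. Laplace's principle gives $\bv_\pm=\xi_\pm+o(1)$, and
\begin{equation}
\bu^\nu=w\bv_++(1-w)\bv_-,\qquad
2\nu\nabla\log\frac w{1-w}=\bv_--\bv_+=\mu\be+o(1).\label{eq:logit}
\end{equation}
Taking the divergence, we get
\[
D_\nu=wD_++(1-w)D_-+(\mu+o(1))\,\be\cdot\nabla w,\qquad D_\pm=d/t-\nabla\cdot\bv_\pm .
\]
The covariance formula again gives $D_\pm\ge0$.

Let $\mathcal C_r$ be the cylinder centred at $\bx_0$ with axis $\be$, radius $r$ and length $2r$. Call its cross-sectional area $a_r$. By the divergence theorem, $\int_{\mathcal C_r}D_\pm=o(1)\,a_r$. The two minima are equal, so $2\nu\log[w/(1-w)]\to0$ at $\bx_0$. By Eq.~(\ref{eq:logit}), for small $r$ the function $w$ increases along every axial segment of $\mathcal C_r$, with end values tending to $0$ and $1$.

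Integrating Eq.~(\ref{eq:logit}) from $\bx$ to $\bx+\mathbf z/K$ shows that $\mathcal F_\nu(\bx)=\mathcal F[\mathbf U_{w(\bx)}]+o(1)$ on $\mathcal C_r$, uniformly for $w(\bx)$ in compact subsets of $(0,1)$. We use $w$ as the variable on each segment. For radii with $D(\partial\mathcal C_r)=0$ this yields
\[
\int_{\mathcal C_r}f\,dD=a_r\Big(\mu\int_0^1\mathcal F[\mathbf U_w]\,dw+o(1)\Big),\qquad D(\mathcal C_r)=a_r(\mu+o(1)).
\]
The cylinder holds a fixed fraction of the $D$-mass of the ball of radius $2r$. Hence the mean of $f$ over it tends to $f(\bx_0)$. Thus $f(\bx_0)=\int_0^1\mathcal F[\mathbf U_w]\,dw$, and Eq.~(\ref{eq:claim}) follows.

\emph{Step 3: triads.} For $\bk\ne0$ we have $\hat\bu^\nu(\bk)=i\bk\hat D_\nu(\bk)/k^2$. Substitute this for the factor $\hat\bu(\bk)$ in Eq.~(\ref{eq:S}). The left side of Eq.~(\ref{eq:triad}) becomes $\langle D_\nu\mathcal F_\nu\rangle$. Here $\mathcal F$ is the imaginary part of the quadratic form in $\hat U_j(\bp)\hat U_l(\bq)$ with symbol $iB\,k_jp_l/k^2$, evaluated at $\bk=-\bp-\bq$. It has a Schwartz kernel independent of $K$ and vanishes on constants, so Step~2 applies.

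Up to a constant, the fields $\mathbf U_w$ are translates of the planar shock
\[
\mathbf U(\mathbf z)=-\frac\mu2\,\be\tanh\frac{\mu\,\be\cdot\mathbf z}{4\eta}=\be\ \mathrm{p.v.}\!\int\frac{i\sigma(k)}2\,e^{ik\,\be\cdot\mathbf z}\,dk ,
\]
and $\mu\,dw$ is the measure $-\nabla\cdot\mathbf U$ along the normal. At $\eta=0$ the shock is a step, and this measure is a point mass. Thus $\mu\int\mathcal F[\mathbf U_w]\,dw$ is the triad sum of $\mathbf U$ per unit area. By Plancherel's formula on the line, it is obtained by replacing $\hat\bu$ with $i\sigma\be/2$ and $\sum$ with $2\pi\iint dk\,dp$. This proves (a).

The same argument with a linear $\mathcal F$ gives, for smooth $g$ compactly supported in $(0,\infty)$,
\begin{equation}
K\sum_\bk g(k/K)\,|\hat\bu^\nu(\bk)|^2\to\frac\pi V\int_\Gamma d\mathcal H\int_0^\infty g\,\sigma^2\,dk .\label{eq:spec}
\end{equation}

\emph{Step 4: sharp shells.} The sum in (b) is $-\langle\bu_1\cdot(\bu^\nu\cdot\nabla)\bu_2\rangle$, where $\bu_i$ is the projection of $\bu^\nu$ on the shell $KI_i$. As a bilinear form in $\bu_1,\bu_2$, it is bounded by $CK\|\bu_1\|_2\|\bu_2\|_2$.

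Replace the indicator of $I_i$ by a smooth function $0\le g_i\le1$, supported in the interior of $I_i$ and equal to one except within $\delta$ of the endpoints. We have $|\sigma(k)|\le\mu/(\pi|k|)$ and $\int_\Gamma\mu^2d\mathcal H\le C$. By Eq.~(\ref{eq:spec}), the replacement therefore changes the sum by at most $C\delta^{1/2}$ in the limit, with $C$ depending on the intervals.

Now $q/K$ stays away from zero and infinity, and (a) applies. Adding the four sign choices of $k,p$ gives the density
\[
\frac\pi2\,p\,\sigma(k)\sigma(p)\,[\sigma(k+p)+\sigma(k-p)],
\]
which is the integrand in Eq.~(\ref{eq:kernel}). It is bounded by $C\mu^3/|k-p|$, which is integrable over $\Gamma\times I_1\times I_2$. Letting $\delta\to0$ proves (b).
\end{proof}

Let $\epsilon=\int_\Gamma\mu^3d\mathcal H/(12V)$ be the usual dissipation rate of the shocks, and suppose $\epsilon>0$. In the inertial range, the density in Eq.~(\ref{eq:kernel}) integrates over the shocks to $12\epsilon/[\pi^2(k^2-p^2)]$. Take sharp shells $(Ks^n,Ks^{n+1})$ with any $s>1$, and expand in $p/k$. For $n>m$ we obtain
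\begin{equation}
\lim T_{nm}=-\lim T_{mn}=\frac{12\epsilon}{\pi^2}\sum_{l=1,3,5,\dots}\frac{s^l-2+s^{-l}}{l^2}\,s^{-l(n-m)} .\label{eq:exact}
\end{equation}
These formulas lead to the following conclusions.
\begin{enumerate}
\item Every term of Eq.~(\ref{eq:exact}) is positive and decreases with $n-m$. The transfer is forward, largest for nearest neighbours, and strictly decreasing. This is locality as defined in Ref.~\cite{Verma}. The limit of $T_{nm}/\epsilon$ is independent of the dimension and of the initial data.
\item At $\eta=0$ the triad density in Eq.~(\ref{eq:triad}) is proportional to $1/(kq)$, and diverges as $q\to0$. Strong nonlocal triads thus coexist with local shell-to-shell transfer, as in the closure picture of Refs.~\cite{Verma,Ayyer}.
\item The transfers depend only on $n-m$. The sum of Eq.~(\ref{eq:exact}) over $m<0\le n$ is $3\epsilon/2$. It need not equal $\epsilon$, since exchanges among the high modes do not cancel when $\nabla\cdot\bu\ne0$. There is no decay like the $K^{-1/2}$ proposed for the flux in Ref.~\cite{Verma}.
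\item The limit (\ref{eq:triad}) involves only collinear triads. Multiplying $B$ by $\varphi(\Theta/\theta)$ leaves it unchanged, however small $\theta$ is.
\end{enumerate}

Burgers solutions are bounded and have bounded variation, so they satisfy Eq.~(\ref{eq:H}). The factor $\theta$ in Theorem~\ref{th:main} is therefore due to incompressibility. This is a quantitative Fourier-space form of a contrast found by Shvydkoy \cite{Shv} and by De Rosa and Inversi \cite{DI}, who showed that vortex sheets and bounded Euler flows of bounded variation conserve energy, whereas shocks dissipate it.

Like the earlier locality theorems, Theorem~\ref{th:main} assumes a scaling bound that has not been derived from Navier-Stokes equation. Its optimality is among fields obeying that bound. Whether stationary turbulence achieves better exponents, such as Kraichnan's $4/3$ in $\rho$ or a higher power of $\theta$, is not decided here.

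\begin{thebibliography}{99}
\bibitem{Verma} M. K. Verma, \emph{Incompressible turbulence as nonlocal field theory}, Pramana \textbf{64}, 333 (2005).
\bibitem{Ayyer} M. K. Verma, A. Ayyer, O. Debliquy, S. Kumar, and A. V. Chandra, Pramana \textbf{65}, 297 (2005); arXiv:nlin/0204027.
\bibitem{Dar} G. Dar, M. K. Verma, and V. Eswaran, Physica D \textbf{157}, 207 (2001).
\bibitem{Eyink} G. L. Eyink, Physica D \textbf{78}, 222 (1994); \textbf{207}, 91 (2005).
\bibitem{CCFS} A. Cheskidov, P. Constantin, S. Friedlander, and R. Shvydkoy, Nonlinearity \textbf{21}, 1233 (2008).
\bibitem{EA} G. L. Eyink and H. Aluie, Phys. Fluids \textbf{21}, 115107 (2009); H. Aluie and G. L. Eyink, ibid., 115108.
\bibitem{Kr71} R. H. Kraichnan, J. Fluid Mech. \textbf{47}, 525 (1971).
\bibitem{Waleffe} F. Waleffe, Phys. Fluids A \textbf{4}, 350 (1992).
\bibitem{harm} A. Seeger, C. D. Sogge, and E. M. Stein, Ann. Math. \textbf{134}, 231 (1991); T. Tao, A. Vargas, and L. Vega, J. Amer. Math. Soc. \textbf{11}, 967 (1998).
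\bibitem{CET} P. Constantin, W. E, and E. S. Titi, Commun. Math. Phys. \textbf{165}, 207 (1994).
\bibitem{WWY} Y. Wang, W. Wei, and Y. Ye, arXiv:2509.08348.
\bibitem{BMT} D. W. Boutros, S. Markfelder, and E. S. Titi, arXiv:2208.08334.
\bibitem{Liang} S. Liang, arXiv:2609.11488.
\bibitem{DR} J. Duchon and R. Robert, Nonlinearity \textbf{13}, 249 (2000).
\bibitem{Saffman} P. G. Saffman, in \emph{Topics in Nonlinear Physics}, edited by N. J. Zabusky (Springer, 1968).
\bibitem{Kr68} R. H. Kraichnan, Phys. Fluids \textbf{11}, 265 (1968); J. Fluid Mech. \textbf{62}, 305 (1974).
\bibitem{GZ} S. S. Girimaji and Y. Zhou, \emph{Spectrum and energy transfer in steady Burgers turbulence}, ICASE Report 95-13 (1995).
\bibitem{Bor} A. Boritchev, Commun. Math. Phys. \textbf{342}, 441 (2016).
\bibitem{AFP} L. Ambrosio, N. Fusco, and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems} (Oxford University Press, 2000), Chap. 3.
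\bibitem{AAC} G. Alberti, L. Ambrosio, and P. Cannarsa, Manuscripta Math. \textbf{76}, 421 (1992).
\bibitem{Shv} R. Shvydkoy, J. Math. Anal. Appl. \textbf{349}, 583 (2009).
\bibitem{DI} L. De Rosa and M. Inversi, arXiv:2307.09189.
\end{thebibliography}

\end{document}
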